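# Optimal response to gravity of a laser-driven superconducting film

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ummarino and Gallerati proposed a Ginzburg–Landau model in which a laser pulse alters the generalized gravitoelectric field in a superconducting film. They left open the joint optimization of the size and duration of the effect. We solve this problem in their model, asymptotically in the gravity parameter $g_\star$, over all pulses of bounded amplitude and length after which the gravity-free film recovers. The optimal gain grows as $1/g_\star$, with an explicit constant, while their pulses give a bounded gain. A single pulse maximizes both the size and the duration. The strictly gravitational part of the optimal signal is nevertheless only about $10^{-28}g$ or less for their materials.

**Keywords:** superconductivity, gravito-Maxwell formalism, time-dependent Ginzburg–Landau theory, pulse optimization.

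## 1 Introduction

Conductors and superconductors respond to weak gravitational fields through the force on their carriers [1, 2]. It has also been proposed that a condensate can alter the local gravitational field [3]. This proposal has been studied by inserting generalized Maxwell fields in the time-dependent Ginzburg–Landau (TDGL) equations [4–6].

The closest earlier work is that of Ummarino and Gallerati [7], who consider a thin film hit by a laser pulse. They expand a spatially uniform model to first order in $g_\star$ and solve it by iteration. They restrict the amplitude to $A_0<k$, where $k$ is the Ginzburg–Landau parameter. They find an alteration of order $g_\star$, lasting about a nanosecond and largest for $A_0$ near $k$. Optimizing its magnitude and duration together is posed there as a major challenge.

We keep their model and show that the best pulses lie outside the range they considered. The true threshold is $A_c>k$, and the first-order response diverges there. Our main result treats gravity without expansion and gives sharp bounds on the peak signal and on the time it can stay above a given level. It also identifies pulses that attain these bounds.

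The mechanism is critical slowing down, which is well known. It has been observed in laser-driven superconductors [8] and used for amplification in other systems [9]. Uniform current-driven TDGL equations were studied numerically in [10]. To our knowledge, the amplification law and the sharp bounds below are new.

Section 2 recalls the generalized fields. Section 3 solves the model and states the main theorem. Section 4 evaluates the result and explains its physical limits, and Section 5 concludes. The longer proofs are in the appendices.

## 2 Gravito-Maxwell formalism

In the formalism of [4, 5, 7], the carriers feel the generalized field

$$\mathbf E=\mathbf E_{\rm e}+\frac me\,\mathbf E_{\rm g}.$$

The gravitoelectric and gravitomagnetic fields satisfy the homogeneous Maxwell equations, together with

$$\nabla\cdot\mathbf E_{\rm g}=-4\pi G\rho_{\rm g},\qquad \nabla\times\mathbf B_{\rm g}=-\frac{4\pi G}{c^2}\,\mathbf j_{\rm g}+\frac1{c^2}\,\partial_t\mathbf E_{\rm g}.$$

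Their sources are $(\rho_{\rm g},\mathbf j_{\rm g})=(m/e)(\rho,\mathbf j)$.

Hence $(m/e)(\mathbf E_{\rm g},\mathbf B_{\rm g})$ solves Maxwell's equations with the electric sources multiplied by $-\gamma$, where

$$\gamma=4\pi\epsilon_0Gm^2/e^2\simeq2.4\times10^{-43}.$$

By linearity, the retarded fields due to any change of the sources in the film obey

$$\frac me\,\delta\mathbf E_{\rm g}=-\gamma\,\delta\mathbf E_{\rm e}=-\frac{\gamma}{1-\gamma}\,\delta\mathbf E. \tag{1}$$

This suppression is elementary; see [11] for an earlier critique of large gravitational fields attributed to superconductors. We use (1) in Section 4.2.

## 3 The model

### 3.1 Time-dependent Ginzburg–Landau formulation

In the dimensionless units of [7], the order parameter and vector potential at the center of the film satisfy

$$\dot\psi=\big[k^2(1-\psi^2)-A^2\big]\psi,\qquad \eta\,(\dot A-\dot A_{\rm ext}+g_\star)=-\psi^2A. \tag{2}$$

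Here $\eta$ is the normal conductivity. Before the pulse, $\psi=1$ and $A=-\eta g_\star$.

For the step $A_{\rm ext}=-A_0\theta(t)$, expanding (2) in $g_\star$ gives the equations and initial data of [7]. (The coefficient $k^2+A_1^2$ in their equation for $\psi_1$ should read $2k^2+A_1^2$.) We couple a general waveform through the same term $\dot A_{\rm ext}$.

Define

$$s=k^2t,\quad n=\psi^2,\quad q=-A/k,\quad w=-A_{\rm ext}/k,\quad u=\eta k^2,\quad j=\eta g_\star/k.$$

With a prime for $d/ds$, equations (2) become

$$n'=2n(1-n-q^2),\qquad u\,(q-w)'=-V,\qquad V:=nq-j. \tag{3}$$

Both $n$ and $q-w$ are continuous, with initial values $1$ and $j$. Subscripts $j$ and $0$ will label the solutions with and without gravity.

The observable of [7] is $(E-E_{0{\rm g}})/g_\star=-\dot A/g_\star$. We subtract the purely electromagnetic field that is already present without gravity, and call the remainder the *gain*:

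$$\Gamma=-\frac{\dot A_j-\dot A_0}{g_\star}=\frac{V_0-V_j}{j}. \tag{4}$$

In this formula $\dot A_0$ refers to the gravity-free solution. Elsewhere $A_0$ is the step amplitude. The limit $\Gamma_1=\lim_{j\to0}\Gamma$ is the first-order response of [7].

### 3.2 Laser pulse

Put $\nu=2u+1$ and, for $q>0$,

$$P(q)=q-\frac{uq^3-q^\nu}{u-1},\qquad I(n,q)=\frac{nq-P(q)}{q^\nu}.$$

At $u=1$, all formulas are understood as limits. Differentiation gives

$$\frac{\nu P}{q}-P_q=2u(1-q^2),\qquad P_{qq}=2uq\,\frac{\nu q^{2u-2}-3}{u-1}. \tag{5}$$

These identities have the following consequences.

- The ratio $P/q^\nu$ decreases to $0$ on $(0,1]$ and then increases.
- $P$ is increasing and convex for $q\ge1$.
- $P\sim q$ at $0$, and $P=2u(q-1)^2+O(|q-1|^3)$ at $1$.
- On $(0,1)$, $P_{qq}$ changes sign once, so $P$ has a single maximum there.

Once $w$ is constant, (3) and (5) give

$$q^\nu I'=2(1-n-q^2)(nq+uq')=j\,(\ln n)'. \tag{6}$$

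Without gravity $I$ is therefore conserved. We call its value $\varepsilon$, and the motion reduces to

$$uq'=-J(q),\qquad J(q):=P(q)+\varepsilon q^\nu=nq. \tag{7}$$

Negative $q$ is covered by the symmetry $(q,j)\to(-q,-j)$.

**Proposition 1 (threshold).** *Let $j=0$. A post-pulse state with $0<n\le1$ relaxes to $(n,q)=(1,0)$ if and only if $|q|\le1$ or $I(n,|q|)>0$. For a step with $A_0>0$, this happens exactly when*

$$A_0<A_c:=k\,u^{1/(2u-2)}. \tag{8}$$

*Moreover, $A_c>k$ for every $u>0$.*

*Proof.* The case $q=0$ is immediate, so let the initial value be $q_{\rm i}>0$. By (7), $q$ decreases to the largest zero of $J$ below $q_{\rm i}$. The monotonicity of $P/q^\nu$ shows that $J>0$ on $(0,q_{\rm i}]$ exactly when $q_{\rm i}\le1$ or $\varepsilon>0$. In that case $q\to0$ and $n=J/q\to1$. Otherwise $n\to0$.

A step starts at $(1,\alpha)$, where $\alpha=A_0/k$. Thus

$$\varepsilon=\frac{u\alpha^{2-2u}-1}{u-1}. \tag{9}$$

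This decreases with $\alpha$, equals $1$ at $\alpha=1$, and vanishes at $A_c/k$. ∎

Near threshold, (9) gives $\varepsilon\sim2(1-A_0/A_c)$. The condition $A_0<k$ would be the right one if $A$ were held fixed. It is too restrictive because $A$ decays while the condensate is being depleted.

### 3.3 First-order response

**Proposition 2.** *For a step with $0<A_0<A_c$, parametrize time by $s=u\int_q^\alpha dp/J(p)$. Then*

$$\Gamma_1=R-JJ_q\Theta,\qquad \Theta(q)=\frac1\alpha+\int_q^\alpha\frac{R(p)}{J(p)^2}\,dp, \tag{10}$$

*where*

$$R(q)=1+2u\alpha^2\Big(\frac q\alpha\Big)^{\nu}-\ln\frac{J(q)}q+\nu\int_q^\alpha\Big(\frac qp\Big)^{\nu}\ln\frac{J(p)}p\,\frac{dp}p .$$

*As $A_0\uparrow A_c$, uniformly in time,*

$$\Gamma_1=\frac{\pi}{\sqrt{8u}}\,\varepsilon^{-3/2}\ln\frac1\varepsilon\;\Big[-P(q)P_q(q)\,\mathbf 1_{q<1}+o(1)\Big]. \tag{11}$$

The proof is in Appendix A. The first-order gain is thus unbounded. The true optimum can only be found by going beyond the expansion in $g_\star$.

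### 3.4 The optimal pulse

Fix $M>A_c/k$. Call a pulse *admissible* if $w$ is piecewise continuous, $|w|\le M$, $w$ is constant for $s\ge M$, and the gravity-free film recovers. Its *end state* is the gravity-free state at $s=M$. Define

$$P_*=\max_{0\le q\le1}P(q),\qquad D(h)=u\int_{\{0<q<1:\;P(q)\ge h\}}\frac{dq}{P(q)}.$$

The function $D$ is continuous and positive on $(0,P_*)$. The behavior of $P$ at $0$ and $1$ gives

$$D(h)=\sqrt{\frac u{2h}}+O\Big(\ln\frac1h\Big)\qquad(h\to0). \tag{12}$$

**Theorem.** *Fix $u>0$, $M$ and $h_0<P_*$. Let $j\to0^+$ and put $\ell=\ln(1/j)$. Let $h=h(j)\le h_0$ be any level with $h/(j\ell)\to\infty$. For either sign, and with suprema over admissible pulses, the following hold.*

*(a) The optimal peak gain is*

$$\sup_w\,\sup_s\,(\pm\Gamma)=(1+o(1))\,\frac{P_*}{j}.$$

*(b) The optimal total time at gain $h/j$ or more is*

$$\sup_w\,\big|\{s:\pm\Gamma(s)\ge h/j\}\big|=(1+o(1))\,D(h).$$

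*(c) Any admissible pulse whose end state has $|q|>1$ and $\varepsilon=2j\ell$ attains both optima asymptotically, for both signs and every such $h$. It holds the level on an uninterrupted interval of length $(1-o(1))D(h)$, and the film also recovers in the presence of gravity. One such pulse is a step with $A_0=A_c\,[1-(1+o(1))\,j\ell\,]$.*

The proof is in Appendix B. Near threshold, the film lingers at $(n,q)\approx(0,1)$ and then emits a current burst with profile $P$. By (6), gravity shifts $I$ by about $-j\ell$ during the approach. This is enough to separate in time the bursts with and without gravity.

## 4 Discussion

Steps with $A_0\le k$ start in a compact subset of the basin of $(1,0)$. Their gain is therefore bounded independently of $g_\star$ (Appendix B.1). The optimal pulse gives instead

$$\Gamma_{\max}\simeq\frac{P_*\,k}{\eta\,g_\star},\qquad P_*\simeq\frac2{3\sqrt3}\sqrt{1-\frac1u}\quad(u\gg1).$$

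Let $\tau$ be the time unit of [7], and let $t_{\max}$ be the longest physical time for which a gain $\bar\Gamma$ can be held. For $\ell\ll\bar\Gamma\ll1/j$, the theorem and (12) give the sharp trade-off

$$\boxed{\;\bar\Gamma\;t_{\max}^2\simeq\frac{\tau^2}{2k\,g_\star}\;} \tag{13}$$

The conductivity $\eta$ drops out.

Table 1 evaluates the leading-order formulas at the parameters of [7]. In the model, a gain of $10^3$ can be held for about $100$ ns. This is a hundred times longer than the nanosecond transient found in [7].

| | YBCO | Pb |
|---|---|---|
| $k$ | $94.4$ | $0.48$ |
| $\eta$ | $1.0\times10^{-3}$ | $6.6\times10^{3}$ |
| $g_\star$ | $1.4\times10^{-10}$ | $1.2\times10^{-16}$ |
| $\tau$ (s) | $5.0\times10^{-10}$ | $3.2\times10^{-14}$ |
| $A_c/k$ | $1.148$ | $1.002$ |
| $\Gamma_{\max}$ | $2.4\times10^{14}$ | $2.3\times10^{11}$ |
| $t_{\max}$ at $\bar\Gamma=10^3$ (s) | $1\times10^{-7}$ | $9\times10^{-8}$ |
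| Optimal $1-A_0/A_c$ | $5\times10^{-14}$ | $4\times10^{-11}$ |
| $\gamma\,\Gamma_{\max}$ | $6\times10^{-29}$ | $6\times10^{-32}$ |

*Table 1. The first four rows are taken from [7]. The others follow from the formulas above.*

### 4.1 Oscillating vector potential

Admissibility places no restriction on frequency. The bounds (a) and (b) therefore cover admissible bursts of $A_0\cos\omega t$, uniformly in $\omega$. No choice of frequency beats the tuned step at leading order. A drive of unlimited duration is not covered.

The optimum can also be reached with a potential that returns to zero. Take $w=bs$ for $0\le s<S$ and $w=0$ afterwards, with $b>0$ and $8u^2b^2\le1$. During the ramp, the gravity-free state stays in the invariant rectangle $[\tfrac12,1]\times[0,2ub]$. The final drop shifts $q$ by $-bS$.

As $S$ grows, $I(n,|q|)$ is at least $\tfrac12$ when $q=-1$, and it eventually becomes negative. By continuity, some $S$ gives $|q|>1$ and $\varepsilon=2j\ell$. Part (c) then applies, with $M$ large enough.

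### 4.2 Gravitational content and limits of the model

The gain measures the generalized field. By (1), the corresponding relative change of the gravitational field itself has magnitude $\gamma|\Gamma|/(1-\gamma)$. Every admissible pulse therefore satisfies

$$\frac{|\delta E_{\rm g}|}{g}\le(1+o(1))\,\frac{\gamma}{1-\gamma}\,\frac{P_*\,k}{\eta\,g_\star}. \tag{14}$$

The optimal pulse attains this bound, which is evaluated in the last row of Table 1. The amplified signal is thus almost entirely an electric field controlled by gravity.

Our results are statements about the reduced model (2), which has two limitations.

First, it treats gravity as a constant bias current. A uniform potential normal to the film does not satisfy insulating boundary conditions. In an isolated sample, surface charges compensate the static force [1] and would remove this bias. Equations (3) also describe a uniform superconductor with an externally supplied bias current [10], and the theorem holds unchanged for that model.

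Second, the model omits noise, heating and spatial instabilities. These would matter long before the tuning in Table 1 was reached. We therefore do not predict a measurable modification of gravity.

## 5 Concluding remarks

We have solved the optimization problem of [7] for bounded pulses in the weak-gravity limit. The best amplitude lies just below the threshold (8). The peak gain is asymptotically $P_*k/(\eta g_\star)$, and the longest duration at each level is given by $D(h)$. One pulse attains all these optima at once.

The upper bounds also close off this route to modifying gravity. Within the model, no admissible waveform exceeds (14). It remains open how much of the electrical amplification (11) survives in a current-biased sample with fluctuations.

## A Analytical solution at first order

Here we prove Proposition 2. The step starts at $(1,\alpha+j)$, and (9) gives $\partial_\alpha\varepsilon=-2u\alpha^{2-\nu}$. Integrate (6), then integrate by parts. At fixed time this yields

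$$V_j=J(q_j)-jR(q_0)+O(j^2).$$

Hence $Q=\partial_jq|_{j=0}$ satisfies

$$uQ'=-J_qQ+R,\qquad Q(0)=1.$$

Setting $Q=J\Theta$ gives $\Theta_q=-R/J^2$ and $\Theta(\alpha)=1/\alpha$. Since $\Gamma_1=uQ'$, this proves (10).

Write $x\asymp y$ when $x/y$ is bounded above and below by positive constants. As $\varepsilon\to0$,

$$J\asymp\varepsilon+(q-1)^2\quad(q\ge\tfrac12,\ q\text{ bounded}),\qquad J\asymp q\quad(q\le\tfrac12). \tag{A.1}$$

Since $\ln|p-1|$ is integrable, $R=-\ln(J/q)+O(1)$ uniformly. Substitute $p=1+\sqrt\varepsilon\,y$ and use dominated convergence to obtain

$$\int_{1/2}^\alpha\frac{R}{J^2}\,dp\;\sim\;\varepsilon^{-3/2}\ln\frac1\varepsilon\int_{\mathbb R}\frac{dy}{(1+2uy^2)^2}=\frac{\pi}{\sqrt{8u}}\,\varepsilon^{-3/2}\ln\frac1\varepsilon=:\Theta_*.$$

The same holds with $|R|$ in place of $R$. For fixed $\delta>0$, the range $|p-1|\ge\delta$ contributes $O(1)$ to this integral. We now distinguish four regions.

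- For $q\ge1+\delta$, $\Theta=O(1)$.
- For $|q-1|\le\delta$, $|\Theta|\le(1+o(1))\Theta_*$ and $|JJ_q|\le C(\delta^3+\varepsilon)$.
- For $\frac12\le q\le1-\delta$, $\Theta/\Theta_*\to1$ uniformly.
- For $q\le\frac12$, $J\Theta=J\,\Theta(\tfrac12)+O(1)$.

Also, $R=o(\Theta_*)$ uniformly. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (11). ∎

## B Proof of the theorem

Put $\Delta=V_0-V_j=j\Gamma$. Positive constants $c,C$ depend only on $u$ and $M$ and may change from line to line.

### B.1 Reduction to near-critical states

For $s\le M$ we have $0<n\le1$, so $q-w$ is bounded, and then $n\ge c$. By Gronwall's inequality, the solutions with and without gravity differ by $O(j)$ on this interval. We restart the clock at $s=M$.

It suffices to consider sequences of pulses whose end states converge. Suppose the limit lies in the basin of $(1,0)$. This point is a sink, with eigenvalues $-2$ and $-1/u$. Both solutions enter a contracting neighborhood of it in bounded time, so $\Delta=O(j)$ for all $s$. The sets in (b) are then empty.

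Otherwise, Proposition 1 shows that the limit has $I=0$ and $|q|>1$. By symmetry we assume that the end state has $q=q_{\rm i}\ge1+c$. We must then allow either sign of $j$, and we write $\ell=\ln(1/|j|)$. From now on $\varepsilon\to0^+$, and (A.1) holds. Also, $|J_q|\le C\sqrt J$ for bounded $q\ge\frac12$.

### B.2 Comparison of the two solutions

Let $s_e\le\infty$ be the first time at which $V_j=0$ or $q_j=0$.

**Lemma 1.** *With $\mu=|j|(\ell+C)$,*

$$|V_j-J(q_j)|\le\mu\quad(s<s_e),\qquad |V_j|\le C|j|\quad(s\ge s_e).$$

*Proof.* We drop the subscript $j$. Before $s_e$, $q$ decreases. Initially $n'<0$, and at any zero of $n'$ we have $n''=-4nqq'>0$. So $n$ first decreases and then, possibly, increases. Integrating (6) gives

$$V=J(q)+j\int_0^s\Big(\frac{q(s)}{q(\sigma)}\Big)^{\nu}d\ln n(\sigma)+O(j). \tag{B.1}$$

The weight in the integral lies in $(0,1]$.

We claim that $n\ge c|j|$ before $s_e$. For $j>0$ this follows from $V>0$. For $j<0$, suppose $n$ falls to $|j|$ in its decreasing phase. Then $q^2\ge1-n\ge\frac14$, so the weight is at least $c$. Equation (B.1) gives $V\ge c|j|\ell-C|j|$, which contradicts $V=nq+|j|\le C|j|$.

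The two phases of $n$ thus contribute to the integral with opposite signs, each by at most $\ell+C$. This proves the first bound.

Suppose that $V(s_e)=0$, which requires $j>0$. We have

$$V'=qn'-nV/u. \tag{B.2}$$

Thus $n'(s_e)\le0$. Equality would mean reaching an equilibrium in finite time, so $n'(s_e)<0$. The region $\{n'<0,\ V<0\}$ is forward invariant, by (B.2) and because $n''=4nqV/u$ where $n'=0$. Hence $-j<V<0$ afterwards.

Suppose instead that $q(s_e)=0$, which requires $j<0$. By the first bound, $n\ge c$ when $q=\frac12$, and we may take $c\le\frac12$. This lower bound persists for $0\le q\le\frac12$. The rectangle $[c,1]\times[j/c,0]$ is forward invariant, and $|V|\le C|j|$ in it. ∎

Let $s_1$ be the first time at which either $q_0$ or $q_j$ equals $1$. It is finite because $\varepsilon>0$.

**Lemma 2.** *For $s\le s_1$, $|\Delta|\le C\mu$. For $s\ge s_1$, each solution has $V\le\varepsilon+C\mu$ whenever its own $q$ is at least $1$.*

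*Proof.* Set $r=J(q_j)-V_j$ and $Z=J(q_j)-J(q_0)$. For $s\le\min(s_1,s_e)$,

$$uZ'=-J_q(q_j)\,(Z-r)-J(q_0)\big[J_q(q_j)-J_q(q_0)\big].$$

Since $J$ is increasing and convex for $q\ge1$, the bracket has the sign of $Z$. Thus $|Z|$ decreases whenever it exceeds $\mu$. Because $Z(0)=O(j)$, we obtain $|Z|\le\mu$ and $|\Delta|=|r-Z|\le2\mu$.

If $s_e<s_1$, then $V_0(s_e)\le2\mu$, and $V_0$ decreases until $s_1$. Lemma 1 completes the first claim.

At $s_1$, one solution has $V\le\varepsilon+\mu$, so both have $V\le\varepsilon+C\mu$. By (B.2), a positive $V$ decreases while $q\ge1$. This gives the second claim. ∎

### B.3 Upper bounds

After $s_1$, each $V$ lies between $-C|j|$ and $P_*+\varepsilon+C\mu$. Together with Lemma 2, this gives $|\Delta|\le P_*+o(1)$, the upper bound in (a).

For (b), note that $\mu=o(h)$ and fix a small $\theta>0$. After passing to a subsequence, one of two cases holds.

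*Case 1: $\varepsilon\le\theta h$.* By the lemmas, $\Delta\ge h$ requires $q_0<1$ and $V_0\ge(1-\theta)h$. Likewise, $\Delta\le-h$ requires $q_j<1$, $s<s_e$ and $V_j\ge h$.

In either situation, the relevant solution satisfies $|V-P(q)|\le2\theta h$. Hence $P\ge(1-3\theta)h$ and $1/V\le(1+C\theta)/P$. Since $ds=-u\,dq/V$, the time spent with either given sign is at most

$$(1+C\theta)\,D\big((1-3\theta)h\big). \tag{B.3}$$

*Case 2: $\varepsilon>\theta h$.* Now $h\to0$ and $\mu=o(\varepsilon)$. Thus $V_j\ge J/2$ for $q\ge\frac12$, and both solutions reach $q=\frac12$. Their arrival times at a value $q\ge\frac12$ differ by

$$d(q)=u\int_q^{q_{\rm i}}\Big(\frac1{V_j}-\frac1J\Big)dp+O(j). \tag{B.4}$$

By (A.1), $|d|\le C\mu\varepsilon^{-3/2}=o(h^{-1/2})$.

Consider first the times at which both $q_0$ and $q_j$ are at least $\frac12$. Then $J(q_j(s))=V_0(s-d)$, continuing the gravity-free solution slightly backwards if necessary. The bound $|J_q|\le C\sqrt J$ gives $|(V_0^{-1/2})'|\le C$. Therefore

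$$\big|V_0^{-1/2}-J(q_j)^{-1/2}\big|=o(h^{-1/2})$$

uniformly in time.

If $|\Delta|\ge h$, the numbers $V_0$ and $J(q_j)$ differ by at least $h/2$. The smaller one, $x$, then satisfies

$$(x/h)^{-1/2}-(x/h+\tfrac12)^{-1/2}=o(1).$$

So $V_0\ge Kh$ for some $K\to\infty$ independent of $s$. By (A.1), this can hold for a total time of at most $C(Kh)^{-1/2}$.

The interval between the two arrivals at $q=\frac12$ has length $o(h^{-1/2})$. After it, $|\Delta|\ge h$ requires one of the two $V$'s to be at least $h/2$. This lasts at most $C\int_{ch}^{1/2}dq/q=O(\ln(1/h))$. The total time in Case 2 is therefore $o(D(h))$, by (12).

Finally, continuity and (12) show that $D((1+\theta')h)/D(h)\to1$ as $\theta'\to0$, uniformly for $h\le h_0$. Letting $\theta\to0$ in (B.3) proves the upper bound in (b).

### B.4 Attainment

Take $\varepsilon=2|j|\ell$. For $q\ge\frac12$ we have $J\ge(1-o(1))\varepsilon$, so Lemma 1 gives $J/3\le V_j\le2J$.

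Both solutions therefore reach $q=\frac12$, at times $T_0$ and $T_j$. Their states there converge to $(2P(\frac12),\frac12)$, which lies in the basin of the sink. Hence the film recovers with gravity as well.

For $q\ge\frac12$ we have $n\asymp J$, so $\int|\ln n|\,dq\le C$. Integration by parts in (B.1) now gives

$$V_j=J+j\ln J+O(j).$$

The integrand in (B.4) thus has the sign of $j$ wherever $J\le c$, and is $O(j)$ elsewhere. On $|q-1|\le\sqrt\varepsilon$, its magnitude is at least $c|j|\ell/\varepsilon^2\ge c/\varepsilon$. Consequently,

$$|T_j-T_0|\ge c\,\varepsilon^{-1/2}\gg h^{-1/2}. \tag{B.5}$$

Fix $\theta>0$ with $(1+2\theta)h_0<P_*$. Since $\varepsilon+\mu=o(h)$, the lemmas show that after $s_1$ a solution can have $V\ge\theta h$ only if $0<q<1$. There $V=P(q)+o(h)$. By (A.1), all such times lie within $C_\theta h^{-1/2}$ of that solution's own arrival time $T$. By (B.5), the two windows are disjoint.

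Each solution crosses the interval $\{0<q<1:P(q)\ge(1+2\theta)h\}$ in a time

$$(1+o(1))\,D\big((1+2\theta)h\big).$$

During this crossing its own $V$ is at least $(1+\theta)h$, while the other solution has $V<\theta h$. The gravity-free crossing thus gives $\Delta\ge h$, and the other crossing gives $\Delta\le-h$.

Letting $\theta\to0$ proves the lower bound in (b). Taking $h$ constant and arbitrarily close to $P_*$ proves the lower bound in (a). The step amplitude in (c) follows from $\varepsilon\sim2(1-A_0/A_c)$. ∎
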